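\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}^2}

\begin{document}

\title[Word length and convex polygons]{Word length in surface groups and convex hyperbolic polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a compact orientable surface with $\chi(\Sigma)<0$, and let $S$ be a set of simple loops that generate $\pi_1(\Sigma,p)$ and meet only at $p$. Erlandsson proved that word length in $S$, both of elements and of conjugacy classes, is the intersection number with a fixed weighted collection of curves and arcs. We give a short proof. In a hyperbolic metric assembled from regular polygons, each lift of one of these curves or arcs runs through a convex strip of tiles. Projecting onto the strip shows that a shortest word crosses the lift at most once.
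\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact, connected, orientable surface with $\chi(\Sigma)<0$ and with a base point $p$. Following Erlandsson \cite{Erl}, call a finite generating set $S$ of $\pi_1(\Sigma,p)$ \emph{simple} if it is represented by simple loops, any two of which meet only at $p$. The usual generators of a surface group are of this kind, and so are the edges of a one-vertex triangulation. We write $|w|_S$ for the word length of $w\in\pi_1(\Sigma,p)$.

A \emph{curve} is an immersed closed curve that is essential and non-peripheral. An \emph{arc} is a properly immersed interval that cannot be homotoped into $\partial\Sigma$ with its endpoints fixed. For a curve or arc $\alpha$ missing $p$, let $\iota(w,\alpha)$ be the least number of crossings with $\alpha$ of a transverse loop, based at $p$, that represents $w$. This is extended linearly to weighted collections: $\iota(w,\sum t_j\alpha_j)=\sum t_j\,\iota(w,\alpha_j)$. The purpose of this note is to give a short proof of the following theorem.

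\begin{thm}[{\cite[Theorem 1.1]{Erl}}]\label{based}
For every simple generating set $S$ there are curves and arcs $\alpha_1,\dots,\alpha_n$ in $\Sigma\setminus\{p\}$ such that $\lambda_S=\frac12(\alpha_1+\dots+\alpha_n)$ satisfies
$$\iota(w,\lambda_S)=|w|_S\qquad\text{for all }w\in\pi_1(\Sigma,p).$$
\end{thm}

The $\alpha_j$ are explicit, and we will see that they can be taken to be geodesics of a hyperbolic metric on $\Sigma$.

There is a companion statement without base point. For a curve $\gamma$, let $\ell_S(\gamma)$ be the least word length in the corresponding conjugacy class. Let $\iota(\gamma,\alpha)$ be the least number of crossings with $\alpha$ of a transverse curve freely homotopic to $\gamma$, again extended linearly in $\alpha$. For geodesic $\alpha$ this is the ordinary geometric intersection number.

\begin{thm}[{\cite[Theorem 1.2]{Erl}}]\label{free}
The same collection satisfies $\iota(\gamma,\lambda_S)=\ell_S(\gamma)$ for every curve $\gamma$ in $\Sigma$.
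\end{thm}

In \cite[Section 4]{Erl}, Theorem \ref{free} is combined with known results on geodesic currents to show that $\lambda_S$ is unique and to count the curves of bounded word length in a mapping class group orbit. We do not repeat those deductions.

Both theorems come down to one fact: in the universal cover, a shortest path in the Cayley graph crosses each lift of an $\alpha_j$ at most once. To see this, we make the complementary discs of $S$ into regular hyperbolic polygons with a common side length, so that the length of a word is proportional to the hyperbolic length of its path. The tiles along a lift then form a convex strip. Nearest-point projection shows that a path around the outside of the strip is no shorter than one along its boundary. Between any two cross-edges, the two sides of the strip differ in length by at most one edge, while crossing the strip and coming back costs two.

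\medskip
\noindent\textbf{Earlier work.}
The proof in \cite{Erl} is modelled on Dehn's algorithm. The tiles around a hypothetical bigon are arranged in layers, which are removed one at a time by a case analysis. A further induction handles the innermost layer, surfaces with boundary are discussed separately, and a bigon criterion converts the outcome into a statement about intersection numbers. Here one projection replaces the layers, all surfaces are treated together, and no bigon criterion is needed.

The idea of joining opposite sides of each polygon is taken from \cite{Erl}. In graph theory the resulting lines are the \emph{alternating cuts} studied by Chepoi, Deza and Grishukhin \cite{CDG}. The fact stated above is the counterpart of the convexity of these cuts in finite plane graphs of non-positive combinatorial curvature; see also \cite{CDV}. Adjusting a common side length until regular polygons fit around a vertex is standard in the study of tilings \cite{DG}. Hyperbolic length is used to compare edge paths around a single tile of a regular tiling in \cite[Lemma 3.1]{KPW}. Our passage from Theorem \ref{based} to Theorem \ref{free} uses the classical observation, going back to Morse and Hedlund, that on an orientable surface the powers of a shortest closed curve are shortest. What we add is the hyperbolic convexity of the strips, and the proof that results from it.

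For closed $\Sigma$, a collection as in Theorem \ref{free} can also be obtained from either of two more general theorems. One is Schrijver's decomposition of Eulerian graphs on surfaces \cite{Sch,GS}, applied to the doubled dual graph of $S$. The other is the characterization of intersection functionals by Mart\'inez-Granado and Thurston \cite[Theorem A and Corollary C]{MGT}. Both take considerably more work, and both are statements about free homotopy, so they do not provide the position relative to $p$ required in Theorem \ref{based}. We use none of the results mentioned in this discussion.

\medskip
Section \ref{background} fixes conventions and lists the textbook facts we need. In Section \ref{proofs} we build the metric and $\lambda_S$, and prove the two theorems.

\section{Background}\label{background}

Orient $\Sigma$, and take $p$ and the loops of $S$ in its interior. Deleting from $S$ a trivial loop, or a loop homotopic to another one or to the inverse of another one, does not change word lengths. So we assume there are no such loops. Crossings of parametrized curves are always counted with multiplicity.

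Let $G\subset\Sigma$ be the union of the loops, and call the pieces obtained by cutting along $G$ \emph{faces}. Since $S$ generates, $\Sigma/G$ is simply connected. This space is the wedge of the faces, each with its boundary along $G$ collapsed to a point. Hence every face is a disc, or an annulus between $G$ and a component of $\partial\Sigma$. By our assumption on $S$, each disc has at least three sides.

The preimage $\tilde G$ of $G$ in the universal cover $\tilde\Sigma$ is the Cayley graph of $S$. The words \emph{vertex} and \emph{edge} refer to this graph, and $|\sigma|$ is the number of edges of an edge path $\sigma$. Having fixed a lift $\tilde p$ of $p$, we have $|w|_S=|\sigma|$ for any shortest edge path $\sigma$ from $\tilde p$ to $w\tilde p$.

We use the following facts from hyperbolic geometry; see \cite[Chapters 1 and 2]{Bus} and \cite[Proposition II.2.4]{BH}.

\begin{enumerate}[(a)]
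\item For $m\geq3$ and $s>0$ there is a regular $m$-gon in $\HH$ with side length $s$. Its angle $\theta_m$ is given by $\sin(\theta_m/2)=\cos(\pi/m)/\cosh(s/2)$. In particular $\theta_m\geq\theta_3$. Also $\theta_3\to\pi/3$ as $s\to0$, and $\theta_m\to0$ as $s\to\infty$.
\item An embedded polygon in $\HH$ whose angles are less than $\pi$ is convex.
\item Nearest-point projection onto a closed convex set $K\subset\HH$ does not increase lengths, and maps the complement of the interior of $K$ to $\partial K$.
\item The universal cover of a compact orientable hyperbolic surface with geodesic (possibly empty) boundary is a convex subset of $\HH$ bounded by complete geodesics. Every non-trivial deck transformation is a translation along an axis.
\end{enumerate}

\section{Proof of Theorems \ref{based} and \ref{free}}\label{proofs}

\subsection{Constructing the metric and the collection $\lambda_S$}

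Given $s>0$, make each $m$-sided disc face a regular $m$-gon of side length $s$. For the annular faces, cut a regular quadrilateral of side length $s$ in two through the midpoints of opposite sides, and call either half a \emph{cap}. A cap has a \emph{base} of length $s$ with angle $\theta_4$ at both ends, two \emph{legs} of length $s/2$, and a \emph{top} perpendicular to the legs. Build each annular face from a ring of caps glued along their legs, with bases on $G$ and tops on $\partial\Sigma$.\footnote{If the given base point lies on $\partial\Sigma$, push it inside along a short segment and use that segment as a leg. Since $\lambda_S$ will miss the legs, the base point can afterwards be moved back.} The regular polygons, the caps and their lifts are called \emph{tiles}.

\emph{At least seven corners of tiles meet at $p$.} Indeed, their number is $2|S|+c$, where $c$ is the number of caps. If $\Sigma$ is closed then $|S|\geq4$. Otherwise $c\geq1$, which suffices unless $|S|=2$. In that case $\chi(\Sigma)<0$ rules out disc faces, so $c=4$.

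By (a), the total angle at $p$ therefore exceeds $2\pi$ for small $s$, and it tends to $0$ as $s\to\infty$. Fix $s$ so that it equals $2\pi$. Now $\Sigma$ is a hyperbolic surface with geodesic boundary, $\tilde\Sigma\subset\HH$, and every edge is a geodesic segment of length $s$.

Next mark two points other than $p$ on each loop of $S$, one with label $\epsilon=0$ and one with label $\epsilon=1$. In each regular tile, join marked points $x$ and $y$ on different sides by a chord whenever
\begin{equation}\label{rule}
L-R=\epsilon(y)-\epsilon(x),
\end{equation}
where $L$ and $R$ are the numbers of sides lying entirely to the left and to the right of the chord from $x$ to $y$. This condition is symmetric in $x$ and $y$. Moreover, each $x$ has exactly one partner $y$: in an $m$-gon we have $L+R=m-2$, so the parity of $m$ determines $\epsilon(y)$, and then \eqref{rule} determines the side containing $y$. In each cap, run a segment from each of the two marked points to the midpoint of the top, and let it end there.

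These chords and segments link up at the marked points to form closed paths and paths with ends on $\partial\Sigma$. Call them $\alpha_1,\dots,\alpha_n$, and put $\lambda_S=\frac12\sum\alpha_j$. A \emph{wall} is a complete lift of some $\alpha_j$ to $\tilde\Sigma$, and its \emph{rungs} are the edges it crosses. The first assertion below is clear, and the second follows by summing \eqref{rule} along a wall.

\begin{lemma}\label{balance}
Every edge is crossed exactly twice by walls. If a wall passes through a sequence of consecutive regular tiles, leaving in total $L$ of their sides on its left and $R$ on its right, then $|L-R|\leq1$.\qed
\end{lemma}

\begin{remark}
A wall goes straight through even-sided tiles and turns alternately left and right in odd-sided ones. The gluing rule in the arXiv version of \cite[Section 3.1]{Erl} switches strands only between adjacent odd-sided polygons. Rule \eqref{rule} also enforces the alternation when even-sided tiles intervene, as Lemma \ref{balance} requires.
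\end{remark}

\subsection{Deducing the theorems}

All that we need to know about walls is contained in the next statement.

\begin{prop}\label{walls}
The collection $\lambda_S$ has the following properties.
\begin{enumerate}[(i)]
\item Each $\alpha_j$ is homotopic, keeping any endpoints fixed, to a geodesic that misses $p$. Replacing $\alpha_j$ by this geodesic does not change the sequence of tiles and edges met by any wall.
\item A shortest edge path crosses each wall at most once.
\end{enumerate}
\end{prop}

We postpone the proof to Section \ref{strips}, and from here on replace the $\alpha_j$ by these geodesics. Two of them may coincide, in which case we keep both. They are geodesics not contained in $\partial\Sigma$, so they are curves and arcs in the sense of the introduction, and each wall cuts $\tilde\Sigma$ in two.

\begin{proof}[Proof of Theorem \ref{based}]
Let $\sigma$ be a shortest edge path from $\tilde p$ to $w\tilde p$. A wall that meets $\sigma$ crosses it exactly once, and hence separates $\tilde p$ from $w\tilde p$. Every path between these points must therefore cross that wall. It follows that the image of $\sigma$ in $\Sigma$ realizes $\iota(w,\alpha_j)$ for every $j$. Each edge is crossed twice, so $\sum_j\iota(w,\alpha_j)=2|\sigma|=2|w|_S$.
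\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Choose $w$ representing $\gamma$ with $|w|_S=\ell_S(\gamma)$. Then $\iota(\gamma,\lambda_S)\leq\iota(w,\lambda_S)=\ell_S(\gamma)$.

For the converse, we first check that $|w^k|_S\geq k\,\ell_S(\gamma)$ for $k\geq1$. A shortest edge path from $\tilde p$ to $w^k\tilde p$ projects to a closed path of winding number $k$ in the graph $\tilde G/\langle w\rangle$, which is embedded in the annulus $\HH/\langle w\rangle$. Split this path at repeated vertices until each piece is a simple closed curve or an edge traversed back and forth. The pieces have winding numbers $0$ or $\pm1$, so at least $k$ of them have winding number $1$. Each of these spells a conjugate of $w$, and so has at least $\ell_S(\gamma)$ edges.

Now let $\gamma_j$ be a representative of $\gamma$ realizing $\iota(\gamma,\alpha_j)$, and choose a path $\tau_j$ transverse to $\alpha_j$ such that $\tau_j\gamma_j\tau_j^{-1}$ represents $w$. The loop $\tau_j\gamma_j^k\tau_j^{-1}$ shows that $\iota(w^k,\alpha_j)\leq k\,\iota(\gamma,\alpha_j)+C_j$, with $C_j$ independent of $k$. By Theorem \ref{based},
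$$k\,\ell_S(\gamma)\leq|w^k|_S=\iota(w^k,\lambda_S)\leq k\,\iota(\gamma,\lambda_S)+\tfrac12\textstyle\sum_j C_j.$$
Divide by $k$ and let $k\to\infty$.
\end{proof}

\subsection{Convex strips}\label{strips}

For a tile $A$ write $\theta(A)$ for its angle at a vertex. This is $\theta_m$ for a regular $m$-gon and $\theta_4$ for a cap. Since all these corners meet at the single point $p$ of $\Sigma$, the angles must be small.

\begin{lemma}\label{angles}
Let $A$ and $B$ be tiles of $\tilde\Sigma$ that are not lifts of the same cap. Then $\theta(A)+\theta(B)+\theta_3<\pi$.
\end{lemma}

\begin{proof}
There are four corners at $p$ with total angle at least $2\theta(A)+2\theta(B)$. If $A$ and $B$ lie over different tiles, take two corners of each. If they lie over the same $m$-gon with $m\geq4$, take four of its corners. If they lie over the same triangle, take any four corners at $p$. At least three corners remain, so $2\theta(A)+2\theta(B)+3\theta_3\leq2\pi$.
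\end{proof}

\begin{lemma}\label{convex}
Let $F_1,\dots,F_k$ be consecutive tiles along a wall. Then they are distinct, and their union is a convex polygon with all angles less than $\pi$. Its sides are the sides of the $F_i$ other than the $k-1$ rungs joining them.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. The convex polygons $F_1\cup\dots\cup F_{k-1}$ and $F_k$ share a side $e$ and lie on opposite sides of the line through $e$. Their union is thus an embedded polygon, and by (b) we only have to bound its angle at an endpoint $v$ of $e$.

Each rung separates the earlier tiles of this polygon from the later ones. So the tiles containing $v$ are $F_j,\dots,F_k$ for some $j<k$, and the rungs between them all end at $v$. Say $v$ is to the left of the wall. Then each $F_i$ with $j<i<k$ has no side on the left and at least one on the right. By Lemma \ref{balance} there is at most one such tile, and it is a triangle. Hence the angle at $v$ is at most $\theta(F_j)+\theta(F_k)+\theta_3$.

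Lemma \ref{angles} now finishes the proof, because $F_j$ and $F_k$ cannot be lifts of the same cap. If they were, the deck transformation taking one to the other would preserve their common base or the triangle between them, and so would have a fixed point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{walls}]
(i) Let $K$ be the union of all the tiles along a wall over $\alpha_j$. It is closed, and by Lemma \ref{convex} it is convex. If the wall has endpoints, then $K$ contains the geodesic segment between them. Otherwise the deck transformation $h$ corresponding to $\alpha_j$ shifts the sequence of tiles, and $h\neq1$ because the tiles are distinct. Then $K$ contains the axis of $h$, which is the limit of the segments $[h^{-k}x,h^kx]$ for any $x\in K$.

In either case we have a geodesic running from one end of $K$ to the other. As $\partial K$ has an angle less than $\pi$ at every vertex, this geodesic stays in the interior of $K$, apart from its endpoints if it has any. So it meets no vertex, and no edge other than the rungs. It crosses each rung once, since each rung separates the two ends of $K$. Its image in $\Sigma$ is the required geodesic.

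(ii) Suppose that a shortest edge path crosses a wall $W$ twice, where $W$ is now geodesic. Then it has a subpath $e\,q\,e'$, where $e$ and $e'$ are distinct rungs of $W$ and the edge path $q$ contains no rung of $W$. Orient $W$ from $e$ to $e'$. The path $q$ stays on one side of $W$, say the left. Thus $q$ joins the left endpoints of $e$ and $e'$, while $e\,q\,e'$ joins their right endpoints (Figure \ref{strip}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\filldraw[fill=black!10] (0,0.4)--(2,0.9)--(4.4,0.7)--(5.2,-0.4)--(3.2,-0.9)--(0.8,-0.7)--cycle;
\draw (0.8,-0.7)--(2,0.9);
\draw (3.2,-0.9)--(4.4,0.7);
\draw[very thick] (0.8,-0.7)--(0,0.4)--(0.3,1.4)--(1.6,1.8)--(3,1.8)--(4.1,1.5)--(4.4,0.7)--(5.2,-0.4);
\draw[dashed,->] (-1,0)--(6.2,0) node[right] {$W$};
\node at (0.25,-0.4) {$e$};
\node at (5,0.45) {$e'$};
\node at (2.3,2.05) {$q$};
\node at (2.8,0.4) {$K$};
\node at (3,1.1) {$L$};
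\node at (2.2,-1.15) {$R$};
\end{tikzpicture}
\caption{A path crossing a wall twice, drawn schematically.}
\label{strip}
\end{figure}

Let $K$ now be the convex polygon formed by the tiles along $W$ between $e$ and $e'$. Its boundary consists of $e$, $e'$, a left side with $L$ edges and a right side with $R$ edges, and $|L-R|\leq1$. Since $q$ contains no rung, it misses the interior of $K$. By (c), projecting $q$ onto $K$ gives a path in $\partial K$ with the same endpoints and of length at most $s|q|$. This path covers one of the two arcs of $\partial K$ between its endpoints, so
$$|q|\geq\min\{L,R+2\}\geq R-1.$$
Hence $e\,q\,e'$ has at least $R+1$ edges. But the right side of $K$ joins the same two vertices with $R$ edges, a contradiction.
\end{proof}

\end{document}
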